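# A short proof of the Duprez–Lissy theorem on parabolic systems with first-order coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duprez and Lissy gave a module condition under which two parabolic equations with first-order coupling are null controllable by one force. Their proof uses controls of class $C^{N^2+1}$ and a differential right inverse of order $N^2$, built from iterated commutators. We replace this construction by one orthogonal projection, one cutoff and one primitive. The hypothesis becomes weaker, and the required smoothness no longer grows with the dimension $N$. We also show by a counterexample that the module condition must be read locally, as the original proof reads it.

## 1. Introduction

### Setting

Let $T>0$, let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain, let $\omega\subset\Omega$ be a nonempty open set, and put $Q=(0,T)\times\Omega$. For $y=(y_1,y_2)$ set
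$$
(Ly)_l=\partial_ty_l-\operatorname{div}(d_l\nabla y_l)-\sum_{k=1}^2\big(g_{lk}\cdot\nabla y_k+a_{lk}y_k\big),\qquad l=1,2 .
$$
The matrices $d_l$ are symmetric and uniformly elliptic, with entries in $W^{1,\infty}(Q)$. We assume $g_{lk}\in L^\infty(0,T;W^{1,\infty}(\Omega))^N$ and $a_{lk}\in L^\infty(Q)$. Let
$$W=L^2(0,T;H^1_0(\Omega))\cap H^1(0,T;H^{-1}(\Omega)).$$
The system
$$
Ly=(\mathbf 1_\omega u,\,0),\qquad y\in W^2,\qquad y(0)=y^0 \tag{1}
$$
is *null controllable* if for every $y^0\in L^2(\Omega)^2$ there is $u\in L^2(Q)$ such that $y(T)=0$.

Write $\partial_i=\partial_{x_i}$. As in [DL18, Theorem 1], we assume that
$$
g_{21}\cdot\nabla+a_{21}=\partial_1\quad\text{on a nonempty open set }\omega_T\subset(0,T)\times\omega .
$$
On $\omega_T$ we then have $(Ly)_2=Py_2-\partial_1y_1$, where
$$
Pv=\partial_tv-\sum_{i,j=1}^N\partial_i\partial_j(d_2^{ij}v)-\sum_{i=1}^N\partial_i(\tilde g^iv)+\tilde av, \tag{2}
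$$
$$
\tilde g^i=g_{22}^i-\sum_j\partial_jd_2^{ij},\qquad \tilde a=\operatorname{div}g_{22}-a_{22}.
$$

We write points of space-time as $(x_1,p)$, with $p=(t,x_2,\dots,x_N)$. Let $b_1,\dots,b_n$ be the functions
$$
1,\qquad \tilde g^i\quad(2\le i\le N),\qquad d_2^{ij}\quad(2\le i,j\le N).
$$
For a set $E$, let $\mathcal M(E)$ be the module of functions on $E$ of the form $\sum_\nu\lambda_\nu(p)\,b_\nu(x_1,p)$ with continuous $\lambda_\nu$.

### Previous results

Null controllability of two coupled equations by one force is known in the following cases:

- coupling of order zero in the control region [GT];
- constant coefficients with nonzero coupling [DL16];
- a control region reaching a part of $\partial\Omega$ to which $g_{21}$ is transversal [BCGT];
- several one-dimensional situations [DL16, D].

For variable coefficients, arbitrary $N$ and arbitrary $\omega$, the reference result is Theorem 1 of Duprez and Lissy [DL18]. (Numbering and wording refer to the arXiv version of January 2017.) It asserts that (1) is null controllable if
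$$d_l,\ g_{lk}\in C^{N^2+3}(\overline{\omega_T}),\qquad a_{lk}\in C^{N^2+2}(\overline{\omega_T}),$$
and $\tilde a$ does not belong to the module $\mathcal M$.

The last condition needs care. It is printed as $\tilde a\notin\mathcal M(\overline{\omega_T})$. However, the proof in [DL18] shrinks the open set several times and uses non-membership on the final set. The condition actually used is the following.

> **(DL)** There is a nonempty open set $E\subset\omega_T$ such that $\tilde a\notin\mathcal M(\overline{E'})$ for every nonempty open $E'\Subset E$.

With non-membership on a single set only, the statement is false (Proposition 4 below).

The proof in [DL18], which is the only one I know, uses fictitious controls and Gromov's algebraic solvability [G, CL]. It first invokes null controllability by two forces of class $C^{N^2+1}$. It then passes to the formal adjoint and removes the derivatives one at a time by iterated commutators. Finally it unwinds the resulting nested quotients to recover the module condition.

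### What is new

**Theorem 1.** *Let $r=3$ if $N=1$, and $r=4$ if $N\ge2$. Assume that $d_l,g_{lk}\in C^{r+1}(\omega_T)$ and $a_{lk}\in C^r(\omega_T)$. Assume also:*

> **(H)** *There are a compact interval $I$ of positive length and a nonempty open set $U\subset\mathbb R^N$, with $I\times U\subset\omega_T$, such that $\tilde a\notin\mathcal M(I\times V)$ for every nonempty open $V\subset U$.*

*Then (1) is null controllable.*

Condition (DL) implies (H): take any box $I\times U\Subset E$. Moreover $r\le N^2+2$ for every $N$. So Theorem 1 contains the Duprez–Lissy theorem, and it needs less smoothness as soon as $N\ge2$.

The main novelty is the proof. To remove a force $f$ from the second equation, one must solve $Pz_2-\partial_1z_1=f$ with compact support. We do this by the explicit formula
$$
z_2=\rho\int_{\mathbb R}f\,dx_1,\qquad z_1=\int_{-\infty}^{x_1}(Pz_2-f),
$$
where $\rho$ is the normalized component of $\tilde a$ orthogonal to the $b_\nu$. No algebraic solvability is involved, and $L^2$ fictitious controls suffice. No result of [DL18] is used.

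Two of the ideas are classical. Regularizing a control by a cutoff and interior regularity is a known device; see [GP]. Correcting the mean of a function before taking its primitive is the device behind the compactly supported Poincaré lemma and Bogovskii-type formulas; see [IMOT] for a general theory of such formulas.

Sections 2 and 3 contain the whole proof. Section 4 discusses the hypothesis. Section 5 gives short proofs of the two negative results of [DL18].

## 2. Standard tools

Besides well-posedness and the energy estimate, we use two classical facts about *scalar* equations.

**(A) Global Carleman estimate** ([FI], [IY]; see also [GT]). Let $J=(\tau_0,\tau_1)\subset(0,T)$, let $D\Subset\Omega$ be a ball, and put $\xi(t)=1/((t-\tau_0)(\tau_1-t))$. There are a positive function $\beta\in C(\overline\Omega)$ and constants $C,s_0$ such that
$$
\iint_{J\times\Omega}e^{-2s\beta\xi}\big(s\xi|\nabla\phi|^2+(s\xi)^3\phi^2\big)
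\le C\iint_{J\times\Omega}e^{-2s\beta\xi}\,|\partial_t\phi+\operatorname{div}(d_l\nabla\phi)|^2
+C\iint_{J\times D}e^{-2s\beta\xi}(s\xi)^3\phi^2
$$
for $l=1,2$, all $s\ge s_0$, and all $\phi\in W$ with $\partial_t\phi+\operatorname{div}(d_l\nabla\phi)\in L^2(Q)$.

**(B) Interior $H^2$ regularity** ([LSU, Chapter III]). If $v$, $\nabla v$ and $\partial_tv-\operatorname{div}(d_l\nabla v)$ are in $L^2_{\rm loc}$ on an open subset of $Q$, then so is $\nabla^2v$.

Fact (A) gives controllability with one force in *each* equation, whatever the coupling. We recall the usual argument.

**Lemma 2.** *For $J,D$ as above and $y^0\in L^2(\Omega)^2$, there is $\hat y\in W^2$ with $\hat y(0)=y^0$ and $\hat y(T)=0$, such that $L\hat y$ is in $L^2(Q)^2$ and vanishes outside $J\times D$.*

*Proof.* Every solution $\varphi\in W^2$ of $L^*\varphi=0$ satisfies
$$|\partial_t\varphi_l+\operatorname{div}(d_l\nabla\varphi_l)|\le C(|\varphi|+|\nabla\varphi|).$$
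Add the estimates (A) for $\varphi_1$ and $\varphi_2$, and fix $s$ large enough to absorb these terms. The weight $e^{-2s\beta\xi}\xi^3$ is bounded, and it is bounded below on the middle third of $J$. With the energy estimate $\|\varphi(0)\|\le C\|\varphi(t)\|$, we obtain
$$\|\varphi(0)\|_{L^2(\Omega)}\le C\|\varphi\|_{L^2(J\times D)}.$$
By the Riesz theorem, there is $h\in L^2(J\times D)^2$ with $\iint h\cdot\varphi=-(y^0,\varphi(0))$ for all such $\varphi$. The solution of $L\hat y=h$, $\hat y(0)=y^0$ then satisfies $(\hat y(T),\varphi(T))=0$, and $\varphi(T)$ is arbitrary. ∎

## 3. Proof of Theorem 1

### Step 1. A projection

We find a nonempty open set $V\subset U$ and a function $\rho\in C^r(\mathbb R\times V)$, vanishing for $x_1\notin I$, such that
$$
\int\rho\,\tilde a\,dx_1=1,\qquad \int\rho\,b_\nu\,dx_1=0\quad(1\le\nu\le n),\qquad\text{for all }p\in V. \tag{3}
$$

Let $\kappa\in C^\infty(\mathbb R)$ be positive in the interior of $I$ and zero elsewhere. The functions $\tilde a$ and $b_\nu$ are of class $C^r$. We regard them as vectors of $L^2(I,\kappa\,dx_1)$ depending on $p$.

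Choose a maximal subfamily $(b_\nu)_{\nu\in S}$ whose Gram determinant is not identically zero on $U$. Let $V$ be the open set where this determinant is nonzero. By maximality, for each $p\in V$ the subfamily is a basis of the span of all the $b_\nu(\cdot,p)$. Let
$$
e=\tilde a-\sum_{\nu\in S}\lambda_\nu(p)\,b_\nu
$$
be the component of $\tilde a$ orthogonal to this span. By Cramer's rule, $\lambda_\nu\in C^r(V)$.

By (H), $e$ is not identically zero on $I\times V$. Shrink $V$ so that $\int\kappa e^2dx_1>0$ on $V$. Then
$$\rho=\frac{\kappa e}{\int\kappa e^2\,dx_1}$$
satisfies (3).

### Step 2. A cutoff

Let $B$ be the interior of $I\times V$. Choose a time interval $J$ and a ball $D$ such that the cylinder $K=\overline J\times\overline D$ lies in $B$. Take $\hat y$ from Lemma 2, and take $\chi\in C_c^\infty(B)$ equal to $1$ near $K$. Put
$$
w=(1-\chi)\hat y .
$$
Then $w\in W^2$, $w(0)=y^0$ and $w(T)=0$. Since $(1-\chi)L\hat y=0$, Leibniz's rule shows that $Lw$ is a linear combination of $\hat y$ and $\nabla\hat y$. Its coefficients are of class $C^r$, and each contains a derivative of $\chi$, so they have compact support in $B\setminus K$. In particular $Lw\in L^2(Q)^2$. Let $f=(Lw)_2$.

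### Step 3. A primitive

Extending functions by zero, define
$$
F(p)=\int_{\mathbb R}f(x_1,p)\,dx_1,\qquad z_2=\rho F,\qquad
z_1(x_1,p)=\int_{-\infty}^{x_1}(Pz_2-f)(\sigma,p)\,d\sigma .
$$
Integrate (2) in $x_1$, with $v=z_2$. The terms containing $\partial_1$ disappear, and (3) gives
$$
\int Pz_2\,dx_1=\partial_t\Big(F\!\int\!\rho\Big)-\sum_{i,j\ge2}\partial_i\partial_j\Big(F\!\int\!\rho\, d_2^{ij}\Big)-\sum_{i\ge2}\partial_i\Big(F\!\int\!\rho\,\tilde g^i\Big)+F\!\int\!\rho\,\tilde a=F .
$$
So $Pz_2-f$ has integral zero in $x_1$, and $z_1$ vanishes on both sides of $I$. Hence $z=(z_1,z_2)$ has compact support in $I\times V\subset\omega_T$, and
$$
(Lz)_2=Pz_2-\partial_1z_1=f=(Lw)_2 .
$$
Therefore $y=w-z$ satisfies
$$
y(0)=y^0,\qquad y(T)=0,\qquad Ly=(u,0),
$$
where $u=(Lw-Lz)_1$ is supported in $\omega_T$.

### Step 4. Counting derivatives

It remains to check that $z\in W^2$ and $Lz\in L^2(Q)^2$. Give $\partial_t^j\partial_x^\alpha$ the *weight* $2j+|\alpha|$.

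On $B\setminus K$ we have $L\hat y=0$. Suppose that the space derivatives of $\hat y$ of order at most $k$ are in $L^2_{\rm loc}(B\setminus K)$, where $1\le k\le4$. This holds for $k=1$. For $|\alpha|=k-1$, differentiating the system expresses
$$\partial_t\partial_x^\alpha\hat y_l-\operatorname{div}(d_l\nabla\partial_x^\alpha\hat y_l)$$
through those derivatives. The coefficients are continuous, since $d_l\in C^4$ and the lower-order coefficients of $L$ are $C^3$. By (B) we gain one derivative, and so we reach order $5$. The equation then shows that all derivatives of $\hat y$ of weight at most $5$ are in $L^2_{\rm loc}(B\setminus K)$.

A derivative of weight at most $4$, other than $\partial_1^4$, involves at most $r$ differentiations. By Leibniz's rule, all these derivatives of $f$, and then of $z_2=\rho F$, are in $L^2$. So all derivatives of $Pz_2-f$ of weight at most $2$, except perhaps $\partial_1^2$, are in $L^2$. The same follows for its primitive $z_1$, and in addition $\partial_1^2z_1=\partial_1(Pz_2-f)\in L^2$.

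Thus $z$ has compact support in $Q$, and all its derivatives of weight at most $2$ are in $L^2$. Hence $y\in W^2$ and $u\in L^2(Q)$. ∎

**Remark.** The proof also gives the extension to $m$ equations and $m-1$ controls mentioned in [DL18, Remark 1]. Suppose that the last equation is the uncontrolled one, and that some $y_i$ with $i<m$ enters it as $\partial_1y_i$ on $\omega_T$. Take $f=(Lw)_m$, use the formulas of Step 3 for $z_m$ and $z_i$, and set the other components of $z$ to zero.

## 4. The hypothesis

We first check that (H) covers every case reached by the original argument. It also covers the printed condition on a box, provided that the rank of the generators does not drop.

**Proposition 3.**

1. *If the elimination procedure in the proof of [DL18, Lemma 3.1] succeeds, then (DL) holds, and hence so does (H).*
2. *Let $\omega_T=I_0\times U_0$, where $I_0$ is an open interval, and let $\tilde a$ and the $b_\nu$ be continuous on $\overline{\omega_T}$. Suppose that the rank of the family $(b_\nu(\cdot,p))_\nu$ is the same for all $p\in\overline{U_0}$; this is automatic if $N=1$. Then $\tilde a\notin\mathcal M(\overline{\omega_T})$ implies (H).*

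*Proof.* 1. The procedure repeatedly divides all coefficients by a nonvanishing one and differentiates them in $x_1$. On some open set it thus produces a linear differential operator $\mathcal D$, involving only $\partial_1$, with $\mathcal Db_\nu=0$ for all $\nu$. It succeeds where $\mathcal D\tilde a\ne0$, by dividing by this function. Since $\mathcal D$ annihilates every sum $\sum\lambda_\nu(p)b_\nu$, condition (DL) holds with $E=\{\mathcal D\tilde a\neq0\}$.

2. Call the rank $k$. The Gram matrix of the $b_\nu(\cdot,p)$ in $L^2(I_0)$ has constant rank, so its pseudoinverse is continuous on $\overline{U_0}$. The orthogonal projection of $\tilde a$ onto their span therefore belongs to $\mathcal M(\overline{\omega_T})$. By assumption and continuity, it differs from $\tilde a$ at some $p_0\in U_0$.

At $p_0$ the family $(\tilde a,b_1,\dots,b_n)$ has rank $k+1$. This remains true on a large enough compact interval $I\subset I_0$, for all $p$ in a neighbourhood $U$ of $p_0$. There the $b_\nu$ have rank at most $k$, which gives (H). ∎

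Without some such proviso, the printed condition is not sufficient.

**Proposition 4.** *For $N=2$ there is a system (1) with smooth time-independent coefficients, and a box $\omega_T$ on which the coupling is $\partial_1$, such that $\tilde a\notin\mathcal M(\overline{\omega_T})$ but the system is neither null nor approximately controllable.*

*Proof.* Let $\Omega=\{|x|<1\}$ and $\omega=\{|x|<1/4\}$. Take $\theta\in C_c^\infty(\{|x|<1/2\})$ equal to $1$ on $\omega$. Let $\eta$ be a smooth radial function, positive in $\Omega$, equal to $1$ for $|x|\le1/2$ and to $|x|^{-2}-1$ for $|x|\ge3/4$.

The function $\psi=x_2\eta$ vanishes on $\partial\Omega$ and satisfies
$$\Delta\psi=c\,\psi,\qquad c=\frac{\eta''+3\eta'/|x|}{\eta}\in C_c^\infty(\Omega),$$
where primes denote radial derivatives. Consider the system
$$
\begin{aligned}
\partial_ty_1&=\Delta y_1+\mathbf 1_\omega u,\\
\partial_ty_2&=\Delta y_2-cy_2-\partial_2(\theta x_1x_2y_2)-\theta x_1y_2+\partial_1(\theta y_1).
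\end{aligned}
$$
Since $\psi=x_2$ near the support of $\theta$, for every control we have
$$
\frac d{dt}\int_\Omega\psi y_2=\int_\Omega(\Delta\psi-c\psi)y_2+\int_\Omega\theta x_1(x_2\partial_2\psi-\psi)y_2-\int_\Omega\theta y_1\partial_1\psi=0 .
$$
This conservation law rules out both null and approximate controllability.

On $\omega$ the coupling is $\partial_1$, and $g_{22}=(0,-x_1x_2)$, $a_{22}=-2x_1$. Thus
$$\tilde a=x_1,\qquad \tilde g^2=-x_1x_2,\qquad d_2^{22}=1.$$
Take $\omega_T=(T/3,2T/3)\times(-1/8,1/8)^2$. On $\{x_2=0\}$, every element of $\mathcal M(\overline{\omega_T})$ is independent of $x_1$, whereas $\tilde a$ is not. ∎

**Example: (H) goes beyond algebraic solvability.** Let $N=2$ and $I\times U\subset\omega_T$. Let $\gamma_1(x_1)$ and $\gamma_2(x_1)$ be nonzero smooth bumps with disjoint supports in the interior of $I$. On $\omega_T$ take
$$d_2=\mathrm{Id},\qquad g_{22}=(0,\gamma_1+\gamma_2),\qquad a_{22}=-\gamma_1.$$
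Then $\tilde a=\gamma_1$ is not a linear combination of $1$ and $\gamma_1+\gamma_2$ on $I$, so (H) holds. Near each point, however, $\tilde a$ equals $0$ or $\tilde g^2$, so (DL) fails.

In fact the operator $z\mapsto Pz_2-\partial_1z_1$ has no differential right inverse on any open subset of $\omega_T$. Such an inverse would force every local solution of $P^*\varphi=\partial_1\varphi=0$ to vanish. But $\varphi=1$ is a solution where $\gamma_1=0$, and $\varphi=e^{-t-x_2}$ is a solution where $\gamma_2=0$.

## 5. The negative results

For completeness we recover Theorems 2 and 3 of [DL18], using conservation laws in place of the Fattorini criterion. The construction in part 1 below is theirs. The one in part 2 replaces their perturbation of $\sin 3x$.

**Proposition 5.** *Let the first equation be $\partial_ty_1=\Delta y_1+\mathbf 1_\omega u$, and impose Dirichlet conditions.*

1. *For every $\theta\in C_c^\infty(\Omega)$ there is $a\in C^\infty(\overline\Omega)$ such that the system with second equation $\partial_ty_2=\Delta y_2+ay_2+\partial_1(\theta y_1)$ is not approximately controllable.*
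2. *Let $\Omega=(0,\pi)$, with second equation $\partial_ty_2=\partial_x^2y_2+ay_2+\partial_xy_1$. There are $a\in C^\infty([0,\pi])$ and open intervals $\omega_+,\omega_-\Subset\Omega$ such that, for every $T>0$, the system is null controllable from $\omega_+$ and not approximately controllable from $\omega_-$.*

*Proof.* 1. Let $\phi_1>0$ be the first Dirichlet eigenfunction, and let $\zeta\in C_c^\infty(\Omega;[0,1])$ equal $1$ near $\operatorname{supp}\theta$. Put $\psi=\zeta+(1-\zeta)\phi_1$ and $a=-\Delta\psi/\psi$. Then $a$ is smooth in $\Omega$ and constant near $\partial\Omega$. For every control,
$$\frac d{dt}\int_\Omega\psi y_2=-\int_\Omega\theta y_1\partial_1\psi=0.$$

2. Choose $\psi\in C^\infty([0,\pi])$ that is positive in $(0,\pi)$, symmetric about $\pi/2$, equal to $x$ near $0$, and equal to $1$ on a small interval $\omega_-$ centred at $\pi/2$. We may also require $\int_0^\pi\psi=\pi$: start with such a function bounded by $1$ and add two symmetric bumps. Put
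$$
a=-\psi''/\psi\in C_c^\infty(0,\pi),\qquad \varphi(x)=\int_0^x(\psi-1).
$$
Then $\varphi''=\psi'$, and $\varphi$ vanishes at $0$, at $\pi$ and on $\omega_-$. For every control acting in $\omega_-$,
$$
\frac d{dt}\int_0^\pi(\varphi y_1+\psi y_2)=\int_0^\pi(\varphi''-\psi')y_1+\int_0^\pi(\psi''+a\psi)y_2=0 .
$$
So the system is not approximately controllable from $\omega_-$.

The function $a$ vanishes near $0$, but not identically, because $\psi$ is not affine. Let $\omega_+\Subset\Omega$ be any open interval on which $a$ is not constant. Then (H) holds for $\omega=\omega_+$ and every $T>0$, and Theorem 1 applies. ∎
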